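\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bfk}{{\mathbf k}}
\newcommand{\bfs}{{\mathbf s}}
\newcommand{\scP}{{\mathscr P}}
\newcommand{\scS}{{\mathscr S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SM}{\mathbf{Sm}_{\bfk}}

\begin{document}
\title[Projective spaces and the Damon--Kempf--Laksov formula]
{Products of projective spaces and the Damon--Kempf--Laksov formula
in algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

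\begin{abstract}
We give a short proof of the formula of Hudson and Matsumura for the
Damon--Kempf--Laksov classes of a Grassmann bundle in algebraic cobordism.
Homotopy invariance shows that each such class is the pushforward of one top
Chern class from a product of projective spaces. The formula is the
Vandermonde expansion of this pushforward.
\end{abstract}
\maketitle

\section{Introduction}

The Schubert varieties of a Grassmann bundle are basic examples of degeneracy
loci. By the work of Damon (\cite{Damon}) and Kempf--Laksov (\cite{KL}), their
classes in the Chow ring are Schur determinants in the Chern classes of the
bundles which define them. Hudson and Matsumura (\cite{HM}) found the form
taken by this result in algebraic cobordism $\Omega^*$, and therefore in every
oriented cohomology theory $A^*$.

The setting is as follows. Let $E$ be a vector bundle of rank $e$ on a smooth
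quasi-projective variety $X$, with a flag of subbundles
$0=F^e\subset\cdots\subset F^0=E$ such that $F_\ell:=E/F^\ell$ has rank $\ell$.
Write $G:=\Gr_d(E)$ and let $U\subset E$ be its tautological bundle. Fix a
partition $\lambda$ of length $r\leq d$ with $\lambda_1\leq e-d$, and put
\[
q_i:=\lambda_i+d-i\qquad(i=1,\dots,r).
\]
The Schubert variety $X_\lambda\subset G$ is given by the conditions
$\dim(U\cap F^{q_i})\geq i$. It is resolved by the variety $Y_\lambda$ of flags
$D_1\subset\cdots\subset D_r\subset U$ with $\dim D_i=i$ and
$D_i\subset F^{q_i}$. The \emph{Damon--Kempf--Laksov class} is
$[Y_\lambda\to G]:=\psi_*(1)\in A^*(G)$, where $\psi:Y_\lambda\to G$ forgets the
flag.

Let $F_A$ be the formal group law of $A^*$ and $\chi$ its formal inverse. The
series $z\ominus x:=F_A(z,\chi(x))$ vanishes for $z=x$, so it factors uniquely
as
\begin{equation}\label{eqP}
z\ominus x=(z-x)P(z,x),
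\end{equation}
where $P$ is a power series with constant term $1$. Finally, set
$\scS_k(i):=\scS_k\big((U-F_{q_i})^\vee\big)$, where $\scS_k$ is the relative
Segre class of Definition \ref{defSegre}. Our purpose is to give a simpler proof
of the following statement.

\medskip
\noindent{\bf Theorem A} (Hudson--Matsumura \cite[Theorem A]{HM}; {\it cf.}
Theorem \ref{thmA}). In every oriented cohomology theory $A^*$,
\[
[Y_\lambda\to G]=\sum_{\bfs\in\NN^r}a_\bfs
\det\Big(\scS_{\lambda_i+s_i+j-i}(i)\Big)_{1\leq i,j\leq r},
\]
where $a_\bfs\in A^*(\Spec\bfk)$ is the coefficient of
$t_1^{s_1}\cdots t_r^{s_r}$ in $\prod_{1\leq i<j\leq r}P(t_j,t_i)$.
\medskip

The earlier approaches known to us first establish a pushforward formula for an
arbitrary projective bundle, and then iterate it. For Chow groups this formula
is the definition of the Segre classes, and the method gives short proofs, such
as those of Anderson--Fulton (\cite{AF}) and Darondeau--Pragacz (\cite{DP}). In
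cobordism it is a theorem. Hudson and Matsumura compute the generating function
of the Segre classes, deduce the pushforward formula, and find the class of
$Y_\lambda$ in the flag bundle of $U$ (\cite[Theorems 3.6 and 3.9, Proposition
4.3]{HM}). They then descend to $G$ by means of a ring of Laurent series
supported in translates of a cone, following Kazarian (\cite{Kazarian}) and
their joint work with Ikeda and Naruse (\cite{HIMN}). They treat vexillary loci
in the same way in \cite{HMvex}. In complex cobordism, Nakagawa--Naruse
(\cite[\S5]{NN1}, \cite[\S3]{NN2}) obtain Gysin formulas for flag bundles by
iterating Quillen's residue formula (\cite{Quillen}; see \cite{Vishik} for the
algebraic case).

The proof given here requires no formula for general projective bundles, no
ambient flag bundle and no Laurent series in several variables. It rests on one
observation. By Jouanolou's trick, an identity between pushforwards can be
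checked over an affine base. There $U$ is a summand of a trivial bundle $O^N$
and $D_{i-1}$ is a summand of $U$, so choosing $D_i$ amounts to choosing a point
of the \emph{fixed} space $\PP^{N-1}$ subject to linear equations. These
equations lead directly to the following expression.

\medskip
\noindent{\bf Theorem B} ({\it cf.} Theorem \ref{thmB}). Suppose that $E$ is a
subbundle of $O^N$, and set $B_i:=(O^N/U)\oplus F_{q_i}$. Let $L_1,\dots,L_r$ be
the tautological line subbundles on the factors of $(\PP^{N-1})^r$, and let
$\rho:G\times(\PP^{N-1})^r\to G$ be the projection. Then
\[
[Y_\lambda\to G]=\rho_*\,\ctop\Big(\bigoplus_{i}L_i^\vee\otimes B_i\ \oplus\
\bigoplus_{i<j}L_j^\vee\otimes L_i\Big).
\]
\medskip

The hypothesis on $E$ can always be arranged, and Theorem A follows by
expanding the right hand side. The first group of summands gives the Segre
classes. By \eqref{eqP}, the second gives a Vandermonde determinant multiplied
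by the series $\sum a_\bfs t_1^{s_1}\cdots t_r^{s_r}$.

Several ingredients are borrowed. Building the flag one line at a time and
concluding with Vandermonde's identity are classical steps, which also appear in
\cite{HM}. So does the description of a projective subbundle as a zero scheme:
it is applied there to a trivial bundle inside a nontrivial one, whereas we use
an inclusion in the opposite direction. Jouanolou's trick and factorisation
through trivial projective bundles are standard in the foundations of oriented
theories (\cite{LM,Panin}). Theorem B has the shape of the abelianisation
formulas of Ellingsrud--Str{\o}mme (\cite{ES}) and Martin (\cite{Martin}), and
when written as the extraction of a coefficient it is a formula of the type found
in \cite{DP,NN2}. Our contribution is its direct proof, Lemma \ref{lemKey}.

\medskip
\textit{Notations and conventions:} As in \cite{HM}, the base field $\bfk$ has
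characteristic $0$, and $\SM$ denotes the category of smooth quasi-projective
$\bfk$-schemes. We take $X$ connected, put $\NN=\{0,1,2,\dots\}$ and omit
pullbacks from the notation. Projective spaces and bundles parametrise lines.

\section{Preliminaries on oriented cohomology theories}

Fix an oriented cohomology theory $A^*$ on $\SM$ in the sense of
\cite[Definition 1.1.2]{LM}, for instance $\Omega^*$. Pushforwards along
projective morphisms are functorial, satisfy the projection formula and commute
with smooth base change. Chern classes obey the Whitney formula and the
splitting principle, and those of positive degree are nilpotent, so they may be
substituted into power series. For line bundles one has
$c_1(L\otimes M)=F_A(c_1(L),c_1(M))$ and $c_1(L^\vee)=\chi(c_1(L))$
(\cite[\S1.1]{LM}). Beyond this formalism we use two standard facts about a
scheme $S\in\SM$.

\begin{itemize}
\item[(Z)] If a section of a rank $n$ bundle $V$ on $S$ has a smooth zero scheme
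$\iota:Z\hookrightarrow S$ of pure codimension $n$, then $\iota_*(1)=c_n(V)$.
See \cite[Lemma 6.6.7]{LM} for $\Omega^*$; the statement passes to $A^*$ by
universality (\cite[Theorem 1.2.6]{LM}).
\item[(J)] There is a torsor $S'\to S$ under a vector bundle such that $S'$ is
an affine scheme (\cite[Lemme 1.5]{Jouanolou}).
\end{itemize}

By the homotopy axiom, pullback along any torsor under a vector bundle is an
isomorphism on $A^*$. It also commutes with pushforwards and Chern classes.
\emph{An identity between such classes may therefore be checked after base
change to $S'$.} Vector bundles on $S'$ are projective modules. Hence, on $S'$,
every subbundle has a complement and every bundle is a summand of a trivial one.

\section{Segre classes and projective space}

\subsection{Relative Segre classes}
Let $V$ be a vector bundle on $S\in\SM$ with Chern roots $x_1,\dots,x_n$. Let
$t$ be a variable, write $u=t^{-1}$, and set
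\[
c(V;u):=\prod_{k=1}^n(1+x_ku),\qquad
w(V;u):=\prod_{k=1}^nP(t,x_k),\qquad
\scP(u):=\sum_{k\geq0}[\PP^k]\,t^k,
\]
where $[\PP^k]\in A^*(\Spec\bfk)$ is the pushforward of $1\in A^*(\PP^k)$. By
nilpotence, $c(V;-u)$ and $w(V;u)$ are units of $A^*(S)[[t]][t^{-1}]$.

\begin{defn}[{\cite[Definition 3.8]{HM}}]\label{defSegre}
The \emph{relative Segre classes} of two vector bundles $V$ and $W$ on $S$ are
the coefficients of the series
\[
\scS(V-W;u)=\sum_{k\in\ZZ}\scS_k(V-W)\,u^k
:=\scP(u)\,\frac{c(W;-u)\,w(W;u)}{c(V;-u)\,w(V;u)}.
\]
\end{defn}

We combine $c$ and $w$ into the single power series
$\eps(V;t):=\prod_{k=1}^nF_A(t,x_k)$. It is multiplicative in short exact
sequences and satisfies $\eps(O^N;t)=t^N$. Moreover, for any line bundle $M$,
\begin{equation}\label{eqEps}
\eps\big(V;c_1(M)\big)=\ctop(M\otimes V)
\qquad\text{and}\qquad
\eps(V;t)=t^n\,c(V^\vee;-u)\,w(V^\vee;u).
\end{equation}
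The second equality is \eqref{eqP} applied to the Chern roots $\chi(x_k)$ of
$V^\vee$.

\subsection{Integration over projective space}
Fix $N\geq1$, let $p:S\times\PP^{N-1}\to S$ be the projection and put
$h:=c_1(O(1))$. By (Z), $h^k$ is the class of $S\times\PP^{N-1-k}$ for $k<N$,
and $h^N=0$. Thus every $f=\sum_k f_kt^k\in A^*(S)[[t]]$ satisfies
\begin{equation}\label{eqInt}
p_*f(h)=\int f,\qquad\text{where}\quad
\int f:=\sum_{k=0}^{N-1}f_k\,[\PP^{N-1-k}].
\end{equation}
In other words, $\int f$ is the coefficient of $t^{N-1}$ in $f\cdot\scP(u)$.
This allows us to restate Definition \ref{defSegre}.

\begin{lem}\label{lemSegre}
Let $V\subset O^N$ be a subbundle of rank $n$, let $W$ be a bundle of rank $m$,
and put $B=(O^N/V)\oplus W$. For all $s\in\NN$,
\[
\int t^s\eps(B;t)=\scS_{m-n+1+s}\big((V-W)^\vee\big).
\]
\end{lem}
\begin{proof}
We have $\eps(B;t)=t^N\eps(W;t)/\eps(V;t)$, so \eqref{eqEps} gives
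\[
t^s\eps(B;t)\,\scP(u)=t^{N+m-n+s}\,\scS\big((V-W)^\vee;u\big).
\]
Compare the coefficients of $t^{N-1}$.
\end{proof}

\section{Damon--Kempf--Laksov classes and the determinantal formula}

We return to the notation of the introduction. Note that
$F^{q_1}\subset\cdots\subset F^{q_r}$.

\begin{defn}
For $0\leq i\leq r$, let $Y_i$ be the projective $G$-scheme parametrising flags
of subbundles $0=D_0\subset D_1\subset\cdots\subset D_i\subset U$ such that
$D_j$ has rank $j$ and lies in $F^{q_j}$ for $1\leq j\leq i$. For $i\geq1$, let
$\psi_i:Y_i\to Y_{i-1}$ be the map which forgets $D_i$, and put
$\tau_i:=c_1\big((D_i/D_{i-1})^\vee\big)$.
\end{defn}

One can construct $Y_i$ from $X$ by choosing successively the lines
$D_j/D_{j-1}$ in the bundles $F^{q_j}/D_{j-1}$, which have rank
$e-d-\lambda_j+1\geq1$, and then the subbundle $U/D_i\subset E/D_i$. Hence
$Y_i$ is smooth over $X$, of relative dimension
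$\sum_{j\leq i}(e-d-\lambda_j)+(d-i)(e-d)$. In particular
\begin{equation}\label{eqDim}
\dim Y_i=\dim Y_{i-1}-\lambda_i.
\end{equation}
We have $Y_0=G$, $Y_r=Y_\lambda$ and $\psi=\psi_1\circ\cdots\circ\psi_r$.

Assume for now that $E$ is a subbundle of $O^N$. Put $Q:=O^N/U$,
$B_i:=Q\oplus F_{q_i}$ and
\[
g_i:=\eps(B_i;t_i)\prod_{j<i}(t_i\ominus t_j)\ \in A^*(G)[[t_1,\dots,t_i]].
\]
We write $\int_i$ for the operation $\int$ of \eqref{eqInt} performed in the
variable $t_i$.

\begin{lem}\label{lemKey}
For $1\leq i\leq r$ and $f\in A^*(G)[[t_1,\dots,t_i]]$, we have
\[
\psi_{i*}f(\tau_1,\dots,\tau_i)=\Big(\int_i fg_i\Big)(\tau_1,\dots,\tau_{i-1})
\qquad\text{in }A^*(Y_{i-1}).
\]
\end{lem}
\begin{proof}
By (J) we may check this after base change along a torsor $S\to Y_{i-1}$ with
$S$ affine. Put $Z:=Y_i\times_{Y_{i-1}}S$. On $S$ we choose splittings
\[
U=D_{i-1}\oplus H,\qquad O^N=D_{i-1}\oplus H\oplus Q.
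\]
Over any $S$-scheme, a rank $i$ subbundle $D_i$ between $D_{i-1}$ and $U$ equals
$D_{i-1}\oplus L$ for a unique line subbundle $L\subset H$. Since $D_{i-1}$
already lies in $F^{q_i}$, the condition $D_i\subset F^{q_i}$ says that the map
$H\subset E\to F_{q_i}$ kills $L$. Therefore $D_i\mapsto L$ defines an embedding
$\iota:Z\hookrightarrow S\times\PP^{N-1}$, which identifies $Z$ with the zero
scheme of
\[
O(-1)\hookrightarrow O^N=D_{i-1}\oplus H\oplus Q\longrightarrow
D_{i-1}\oplus F_{q_i}\oplus Q\cong D_{i-1}\oplus B_i.
\]
As $L\cong D_i/D_{i-1}$, we have $\iota^*h=\tau_i$.

The scheme $Z$ is smooth, being smooth over $Y_i$. By \eqref{eqDim} its
codimension is $N-1+\lambda_i=(i-1)+q_i+(N-d)$, which is the rank of
$D_{i-1}\oplus B_i$. The Chern roots of $D_{i-1}$ are
$\chi(\tau_1),\dots,\chi(\tau_{i-1})$, so (Z) and \eqref{eqEps} give
\[
\iota_*(1)=\eps(D_{i-1}\oplus B_i;h)=g_i(\tau_1,\dots,\tau_{i-1},h).
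\]
By the projection formula, the pushforward of $f(\tau_1,\dots,\tau_i)$ from $Z$
to $S$ is then $p_*\big((fg_i)(\tau_1,\dots,\tau_{i-1},h)\big)$. We conclude by
\eqref{eqInt}.
\end{proof}

\begin{thm}\label{thmB}
If $E$ is a subbundle of $O^N$, then
\begin{equation}\label{eqB}
[Y_\lambda\to G]=\int_1\cdots\int_r\ \prod_{i=1}^r\eps(B_i;t_i)
\prod_{1\leq i<j\leq r}(t_j\ominus t_i).
\end{equation}
\end{thm}
\begin{proof}
Starting from $f=1$, apply Lemma \ref{lemKey} for $i=r,\dots,1$, each time
taking $\int_ifg_i$ as the next $f$. This gives
$\psi_*(1)=\int_1g_1\int_2g_2\cdots\int_rg_r$. Since $g_i$ does not involve
$t_j$ for $j>i$, this equals $\int_1\cdots\int_rg_1\cdots g_r$.
\end{proof}

By \eqref{eqEps} and \eqref{eqInt}, with $t_i$ standing for $c_1(L_i^\vee)$,
this is Theorem B. It remains to expand the integrand.

\begin{thm}\label{thmA}
For an arbitrary vector bundle $E$, we have
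\[
[Y_\lambda\to G]=\sum_{\bfs\in\NN^r}a_\bfs
\det\Big(\scS_{\lambda_i+s_i+j-i}(i)\Big)_{1\leq i,j\leq r},
\]
and only finitely many terms of the sum are nonzero.
\end{thm}
\begin{proof}
Choose $X'\to X$ as in (J). Then $G\times_XX'\to G$ is a torsor under a vector
bundle, and the formation of $G$, $U$ and $Y_\lambda$ commutes with base change.
We may thus assume that $X$ is affine, so that $E\subset O^N$ for some $N$.

By \eqref{eqP} and Vandermonde's identity
$\prod_{i<j}(t_j-t_i)=\det(t_i^{j-1})$, the integrand of \eqref{eqB} is
\[
\sum_{\bfs\in\NN^r}a_\bfs
\det\Big(t_i^{s_i+j-1}\,\eps(B_i;t_i)\Big)_{1\leq i,j\leq r}.
\]
The operation $\int_1\cdots\int_r$ kills the ideal $(t_1^N,\dots,t_r^N)$, so
only the terms with all $s_i<N$ contribute. The $i$-th row of each determinant
involves only the variable $t_i$, so we may integrate entry by entry. Lemma
\ref{lemSegre}, with $V=U$ and $W=F_{q_i}$, gives
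\[
\int_it_i^{s_i+j-1}\,\eps(B_i;t_i)=\scS_{q_i-d+s_i+j}(i)
=\scS_{\lambda_i+s_i+j-i}(i).\qedhere
\]
\end{proof}

\begin{rem}
We have not used the description of Segre classes by projective bundles, but the
same observation proves it. Let $V$ and $W$ be bundles on $S$ of ranks $n\geq1$
and $m$, let $\pi:\PP(V)\to S$ be the projection and put $\tau=c_1(O(1))$. By
(J) we may assume that $V\subset O^N$. Then $\PP(V)\subset S\times\PP^{N-1}$ is
the zero scheme of $O(-1)\to O^N/V$, so (Z), \eqref{eqInt} and Lemma
\ref{lemSegre} yield
\[
\pi_*\big(\tau^sc_m(O(1)\otimes W)\big)
=\int t^s\eps\big((O^N/V)\oplus W;t\big)
=\scS_{m-n+1+s}\big((V-W)^\vee\big).
\]
This is \cite[Theorem 3.9]{HM} for the dual bundles. Now take $W=0$ and add
trivial summands to $V$, which does not alter the series of Definition
\ref{defSegre} because $P(t,0)=1$. We find that every $\scS_k(V^\vee)$ equals
the pushforward by which it is introduced in \cite[Definition 3.3]{HM}, and this
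is \cite[Theorem 3.6]{HM}. In particular, Theorem \ref{thmA} is proved for
either definition of the Segre classes.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AF} D.~Anderson and W.~Fulton, \emph{Chern class formulas for
classical-type degeneracy loci}, arXiv:1504.03615.

\bibitem{Damon} J.~Damon, \emph{The Gysin homomorphism for flag bundles},
Amer. J. Math. \textbf{95} (1973), 643--659.

\bibitem{DP} L.~Darondeau and P.~Pragacz, \emph{Gysin maps, duality and Schubert
classes}, arXiv:1602.01983.

\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{On the Chow ring of a
geometric quotient}, Ann. of Math. (2) \textbf{130} (1989), 159--187.

\bibitem{HIMN} T.~Hudson, T.~Ikeda, T.~Matsumura and H.~Naruse, \emph{Degeneracy
loci classes in $K$-theory: determinantal and Pfaffian formula},
arXiv:1504.02828.

\bibitem{HM} T.~Hudson and T.~Matsumura, \emph{Segre classes and
Damon--Kempf--Laksov formula in algebraic cobordism}, arXiv:1602.05704. Numbered
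statements are cited from the arXiv version.

\bibitem{HMvex} T.~Hudson and T.~Matsumura, \emph{Vexillary degeneracy loci
classes in $K$-theory and algebraic cobordism}, arXiv:1701.00204.

\bibitem{Jouanolou} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris
en $K$-th\'eorie alg\'ebrique}, in Algebraic $K$-theory I, Lecture Notes in
Math. \textbf{341}, Springer, 1973, 293--316.

\bibitem{Kazarian} M.~Kazarian, \emph{On Lagrange and symmetric degeneracy
loci}, Isaac Newton Institute preprint, 2000.

\bibitem{KL} G.~Kempf and D.~Laksov, \emph{The determinantal formula of Schubert
calculus}, Acta Math. \textbf{132} (1974), 153--162.

\bibitem{LM} M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer
Monographs in Mathematics, Springer, 2007.

\bibitem{Martin} S.~Martin, \emph{Symplectic quotients by a nonabelian group and
by its maximal torus}, arXiv:math/0001002.

\bibitem{NN1} M.~Nakagawa and H.~Naruse, \emph{Universal Gysin formulas for the
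universal Hall--Littlewood functions}, arXiv:1604.00451.

\bibitem{NN2} M.~Nakagawa and H.~Naruse, \emph{Darondeau--Pragacz formulas in
complex cobordism}, arXiv:1910.03649.

\bibitem{Panin} I.~Panin, \emph{Oriented cohomology theories of algebraic
varieties II (after I.~Panin and A.~Smirnov)}, Homology Homotopy Appl.
\textbf{11} (2009), 349--405.

\bibitem{Quillen} D.~Quillen, \emph{On the formal group laws of unoriented and
complex cobordism theory}, Bull. Amer. Math. Soc. \textbf{75} (1969),
1293--1298.

\bibitem{Vishik} A.~Vishik, \emph{Symmetric operations in algebraic cobordism},
Adv. Math. \textbf{213} (2007), 489--552.

\end{thebibliography}
\end{document}
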